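\documentclass[reqno]{amsart}
\usepackage{natbib}
\usepackage{amssymb,mathrsfs,booktabs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\III}{\mathcal{I}}
\newcommand{\Ina}{\mathcal{I}^{(n)}_{A}}
\newcommand{\Fn}{\mathscr{F}^{(n)}}
\newcommand{\WW}{\mathfrak{W}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cvd}{\quad\mathop{\longrightarrow}^{(d)}_{n\to\infty}\quad}

\begin{document}

\title[Trajectories in minimal factorizations via subwords]{Trajectories in random minimal factorizations: a short proof by counting subwords}
\author{Claude}
\date{Autonomous unpublished manuscript}

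\begin{abstract}
F\'eray and Kortchemski proved that the trajectories of a uniform factorization of the $n$-cycle into $n-1$ transpositions have a local limit. We give a short proof of their theorem, which needs neither limits of random trees nor a labelling algorithm. The law of any finite set of trajectories is computed exactly from D\'enes' formula, and a first moment bound allows us to pass to the limit. The limiting law comes out as an explicit product of Borel weights.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and informal description of the proof}
Let
\[V_n=\{-\lfloor (n-1)/2\rfloor,\dots,\lfloor n/2\rfloor\},\]
which we identify with $\Z/n\Z$, and let $c_n$ be the cyclic permutation $i\mapsto i+1 \bmod n$ of $V_n$. A \emph{minimal factorization} of $c_n$ is a sequence of $n-1$ transpositions of $V_n$ with product $c_n$. We write $\mathfrak M_n$ for the set of these sequences. The only enumerative result that we quote is the formula of \citet{Den59}:
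\begin{equation}\label{eq:denes}
|\mathfrak M_n|=n^{n-2},\qquad n\ge1.
\end{equation}

Let $\Fn=(\tau_1,\dots,\tau_{n-1})$ be uniform in $\mathfrak M_n$. Put one particle on each site of $V_n$, and let $\tau_k$ exchange the contents of two sites at time $k$. This model is an analogue of the random sorting networks of \citet{AHRV07}. Its large-scale geometry was described by \citet{FK18} and \citet{The21}. At the local scale, \citet{FK19} showed that the paths of the particles near the origin converge once time is divided by $n$. Exact laws of some local statistics were later found by \citet{Bel20}, using the same encoding by trees.

Our aim is to give a simpler proof of this local limit theorem. It rests on one observation. To prescribe the trajectory of a particle, one has to say which transpositions move it and when, and also that no other transposition moves it. \emph{The second requirement follows from the first.} It is therefore enough to count the factorizations containing a given subword, and \eqref{eq:denes} does this.

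\emph{Convention:} as in \citet{FK19}, in a product $\sigma\sigma'$ the permutation $\sigma$ acts first. Fixed points count as cycles.

\subsection{Main result: convergence of the trajectories and law of the limit}
\label{ssec:main}
Set $\pi_k=\tau_1\cdots\tau_k$ for $0\le k\le n-1$, and $\pi_n=\pi_{n-1}$. The \emph{trajectory} of $i\in V_n$ is $X_i^{(n)}(k)=\pi_k(i)$, $0\le k\le n$. For $A\ge1$, let
\[\Ina=\{i\in V_n:\ |X^{(n)}_i(k)|\le A\text{ for some }k\}.\]
Let $\D$ be the Polish space of c\`adl\`ag functions on $[0,1]$ with the Skorokhod $J_1$ topology (see \citealp{Bil99}). Finite families of functions are regarded as points of the topological disjoint union $\biguplus_I\D^I$ over the finite sets $I\subset\Z$. Along a convergent sequence in this space, the index set is eventually constant.

\begin{theorem}[{\citealp[Theorem 1.1]{FK19}}]\label{thm:main}
There exists a random family $(X_i)_{i\in\Z}$ of integer-valued step functions on $[0,1]$ with the following property. For every $A\ge1$, the set
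\[\III_A=\{i\in\Z:\ |X_i(t)|\le A\text{ for some }t\in[0,1]\}\]
is almost surely finite, and
\[\big(X_i^{(n)}(\lfloor nt\rfloor):0\le t\le1\big)_{i\in\Ina}\cvd (X_i)_{i\in\III_A}.\]
\end{theorem}

Our proof also gives the law of the limit, in terms of the Borel weights
\begin{equation}\label{eq:borel}
b(g)=e^{-g}\frac{g^{g-2}}{(g-1)!}\quad(g\ge1),\qquad b(g)\underset{g\to\infty}{\sim}\frac{g^{-3/2}}{\sqrt{2\pi}},
\end{equation}
where the estimate is Stirling's formula.

A \emph{word} is a finite sequence $w=(w_1,\dots,w_m)$ of transpositions of $\Z$, and $|w|=m$ is its length. The letter $w_j$ \emph{carries} $i$ in $w$ if $w_1\cdots w_j(i)\ne w_1\cdots w_{j-1}(i)$. For a finite nonempty set $I\subset\Z$, let $\WW_I$ be the countable set of words $w$ such that
\begin{itemize}
\item the product $w_1\cdots w_m$ maps $i$ to $i+1$ for every $i\in I$;
\item every letter carries at least one element of $I$.
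\end{itemize}
Playing the letters of $w$ at times $u=(u_1,\dots,u_m)$, with $0<u_1<\dots<u_m<1$, produces the family of step functions
\[\Phi_w(u)=\big(w_1\cdots w_{\#\{j:\,u_j\le t\}}(i):0\le t\le 1\big)_{i\in I}\in\D^I.\]
Finally, let $c$ be the shift $i\mapsto i+1$ of $\Z$, and set $\kappa(w)=w_m\cdots w_1c$. If $\kappa(w)$ has exactly $m$ finite cycles, of lengths $g_1,\dots,g_m$, we put
\[\rho(w)=\frac{b(g_1)\cdots b(g_m)}{m!}.\]
Otherwise we put $\rho(w)=0$.

\begin{proposition}\label{prop:finite}
Let $I\subset\Z$ be finite and nonempty. Then $\rho$ is a probability distribution on $\WW_I$. Let $W$ have this distribution and, given $W$, let $U$ be the increasing rearrangement of $|W|$ independent uniform variables on $[0,1]$. Then, in $\D^I$,
\[\big(X_i^{(n)}(\lfloor nt\rfloor):0\le t\le1\big)_{i\in I}\cvd\Phi_W(U).\]
\end{proposition}

For instance, take $I=\{0\}$ and $w=((0,-2),(-2,1))$. The finite cycles of $\kappa(w)$ are $(-1,0)$ and $(1)$. Hence $X_0$ takes the successive values $0,-2,1$ with probability $b(2)b(1)/2=e^{-3}/2$.

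\medskip

The proof of Theorem~\ref{thm:main} in \citet{FK19} is the only earlier one that we know of. It uses the bijection of \citet{Mos89} to turn $\Fn$ into a conditioned Bienaym\'e--Galton--Watson tree with labelled edges, and invokes the local convergence of such trees to Kesten's tree. The positions of the particles are lost in this encoding. They are recovered by two exploration algorithms, and one has to prove that these label each vertex of the infinite tree exactly once and are continuous. None of these steps is needed here, because the positions are never forgotten. That approach does also identify the local limit of the labelled tree, which we do not discuss.

Several of our ingredients are known. For an initial segment of $\Fn$, the count in Lemma~\ref{lem:count} is the one behind the law of partial products in \citet[Section 1.2]{FK18}, where the law of a single $\tau_k$ and its Borel limit also appear. We extend it to arbitrary positions by the classical moves of \citet{Hur91}; see \citet{Lev11} for a related use of them. The fact that the transpositions form a tree goes back to \citet{Den59}, and \citet{FK19} already read a trajectory as a path in that tree. What we add is the exact law of the trajectories that results from combining these facts, and the tightness argument that completes the proof.

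\subsection{A combinatorial consequence}
For a single particle, Proposition~\ref{prop:finite} takes a simple form. Recall that $b$ is a probability distribution on the positive integers, namely the Borel distribution of parameter $1$.

\begin{corollary}\label{cor:one}
Fix $i\in\Z$. Let $S$ be a compound Poisson process with rate $1$ and jump distribution $b$, and let $T$ be an independent uniform variable on $[0,1]$.
\begin{enumerate}
\item[(i)] The function $X_i$ has the same law as
\[t\longmapsto i-S(t)+\big(1+S(1)\big)\mathbf 1_{t\ge T}.\]
\item[(ii)] The number of jumps of $X_i^{(n)}$ converges in distribution to $1+\mathsf{Poisson}(1)$, and $\P\big(X_i^{(n)}(k)\ge i\text{ for all }k\big)\to1-1/e$.
\end{enumerate}
\end{corollary}

The limits in (ii) are among those of \citet[Corollary 1.2]{FK19}, where the first is derived from the duality of \citet{GY02}. We have not seen (i) stated before.

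\section{Local convergence through subwords}\label{sec:proof}

\begin{table}[htbp]
\caption{Notation used in Section~\ref{sec:proof}.}
\centering
\begin{tabular}{c p{9cm}}
\toprule
$p_n(w)$ & The probability of reading the word $w$ at given positions of $\Fn$.\\
$K_n$ & The increasing list of times at which a particle of $I$ jumps.\\
$W_n$ & The subword of $\Fn$ read at these times.\\
$d$ & The distance on the discrete circle $V_n=\Z/n\Z$.\\
\bottomrule
\end{tabular}
\end{table}

We first compute the probability of a subword (Section~\ref{ssec:count}) and deduce the exact law of finitely many trajectories (Section~\ref{ssec:exact}). After a first moment bound (Section~\ref{ssec:moment}), we prove Proposition~\ref{prop:finite} and Theorem~\ref{thm:main} (Section~\ref{ssec:end}).

\subsection{The probability of a subword}\label{ssec:count}

\begin{lemma}\label{lem:count}
Let $w$ be a word of length $m$ with entries in $V_n$, and let $1\le k_1<\dots<k_m\le n-1$. The probability
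\[p_n(w)=\P(\tau_{k_1}=w_1,\dots,\tau_{k_m}=w_m)\]
does not depend on $k_1,\dots,k_m$. It vanishes unless $\kappa_n=w_m\cdots w_1c_n$ has exactly $m+1$ cycles. In that case, if their lengths are $g_0,\dots,g_m$, then
\begin{equation}\label{eq:count}
\binom{n-1}{m}p_n(w)=\frac{b(g_0)\,b(g_1)\cdots b(g_m)}{m!\;b(n)}.
\end{equation}
Moreover, for every fixed word $w$, we have $\binom{n-1}{m}p_n(w)\to\rho(w)$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Replacing the letters $(\sigma,\tau)$ at two given consecutive positions by $(\tau,\tau\sigma\tau)$ is a bijection of $\mathfrak M_n$, which moves $\tau$ one step to the left without changing it. Use such moves to bring the letter in position $k_1$ to position $1$, then the letter in position $k_2$ to position $2$, and so on. This reduces the problem to the case $k_j=j$, where we have to count the ways of writing $\kappa_n$ as a product of $n-1-m$ transpositions.

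Multiplying by a transposition either merges two cycles or splits one. So $\kappa_n$ has at most $m+1$ cycles, while a product of $n-1-m$ transpositions has at least $m+1$, with equality only if every factor merges two cycles. The count is thus zero unless $\kappa_n$ has $m+1$ cycles. If it does, each cycle of $\kappa_n$ is built from its points by merges alone, so the sequences to be counted are exactly the shuffles of minimal factorizations of these cycles. By \eqref{eq:denes}, their number is
\[(n-1-m)!\prod_{j=0}^m\frac{g_j^{g_j-2}}{(g_j-1)!}=(n-1-m)!\,e^n\prod_{j=0}^m b(g_j).\]
Dividing by $n^{n-2}=(n-1)!\,e^n\,b(n)$ gives \eqref{eq:count}.

Now fix $w$, with entries in $[-R,R]$. Outside this interval $\kappa(w)$ acts as $x\mapsto x+1$, so its finite cycles lie in $[-R,R]$. Let $s$ be their total length. For large $n$, the maps $\kappa_n$ and $\kappa(w)$ agree at every point of $V_n$ except $\max V_n$. The cycles of $\kappa_n$ are then the finite cycles of $\kappa(w)$, together with the cycle through $\max V_n$, which has length $n-s$. Since $b(n-s)/b(n)\to1$ by \eqref{eq:borel}, the last assertion follows.
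\end{proof}

\subsection{The exact law of finitely many trajectories}\label{ssec:exact}
Fix a finite nonempty set $I\subset\Z$, and take $n$ so large that $I\cup(I+1)\subset V_n$. Let $K_n$ be the increasing list of all $k$ such that $\tau_k$ carries an element of $I$ in $\Fn$, and let $W_n=(\tau_k)_{k\in K_n}$. Erasing the other letters has no effect on the particles of $I$. Therefore $W_n\in\WW_I$ and
\begin{equation}\label{eq:traj}
\big(X_i^{(n)}(\lfloor nt\rfloor):0\le t\le1\big)_{i\in I}=\Phi_{W_n}(K_n/n).
\end{equation}

\begin{lemma}\label{lem:rigid}
Let $w\in\WW_I$ have length $m$ and entries in $V_n$. For all $1\le k_1<\dots<k_m\le n-1$,
\[\P\big(W_n=w,\ K_n=(k_1,\dots,k_m)\big)=p_n(w).\]
\end{lemma}

\begin{proof}
Assume that $\tau_{k_j}=w_j$ for all $j$. We have to show that this forces $K_n=(k_1,\dots,k_m)$. View $\tau_1,\dots,\tau_{n-1}$ as the edges of a multigraph on $V_n$. It is connected because $c_n$ is transitive, and it has $n-1$ edges, so it is a tree.

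Let $i\in I$. The letters that carry $i$ in $\Fn$ form a walk from $i$ to $i+1$ in this tree, using no edge twice. The same is true of the letters that carry $i$ in the subword $w$. A tree contains only one such walk. Hence $\tau_k$ carries $i$ in $\Fn$ if and only if $k=k_j$ for some $j$ such that $w_j$ carries $i$ in $w$. As every letter of $w$ carries some $i\in I$, this proves the claim.
\end{proof}

\subsection{A first moment bound}\label{ssec:moment}
It remains to see that no mass escapes to infinity. For $i\in V_n$, set
\[D_i=\sum_{k=1}^{n-1}d\big(\pi_{k-1}(i),\pi_k(i)\big)^{1/3},\qquad
D^*_i=\sum_{k=1}^{n-1}d\big(\pi^{-1}_{k-1}(i),\pi^{-1}_k(i)\big)^{1/3}.\]
The first sum follows the particle $i$, and the second follows the successive occupants of the site $i$. The particle $i$ jumps at most $D_i$ times. Moreover, $|x|=d(0,x)$ for $x\in V_n$, and $\sum a_k\le(\sum a_k^{1/3})^3$ for $a_k\ge0$. So the triangle inequality gives
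\begin{equation}\label{eq:range}
\max_k|\pi_k(i)|\le|i|+D_i^3,\qquad \max_k|\pi_k^{-1}(i)|\le|i|+(D_i^*)^3.
\end{equation}

\begin{lemma}\label{lem:moment}
There is a constant $C$ such that $\E[D_i]=\E[D_i^*]\le C$ for all $n\ge2$ and all $i\in V_n$.
\end{lemma}

\begin{proof}
The sequence $(\pi_0,\dots,\pi_{n-1})$ is a uniform path of length $n-1$ from $\id$ to $c_n$ in the Cayley graph generated by all transpositions. Since the generators form a conjugacy class, conjugations and inversion are automorphisms of this graph. Let $\theta$ be the reflection $x\mapsto-x \bmod n$. The automorphisms $\pi\mapsto c_n^{-1}\pi c_n$ and $\pi\mapsto\theta\pi^{-1}\theta$ fix $\id$ and $c_n$, so they preserve the law of the path. As $c_n$ and $\theta$ preserve $d$, the first shows that the law of $D_i$ does not depend on $i$, and the second that $D_i^*$ has the law of $D_{\theta(i)}$.

We may thus average over $i$. A transposition $(x,y)$ moves two particles, each by the distance $g=d(x,y)\le n/2$. At most $n$ transpositions have a given value of $g$, and for each of them $(x,y)c_n$ has two cycles, of lengths $g$ and $n-g$. By \eqref{eq:count} with $m=1$,
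\[\E[D_i]=\frac2n\sum_{\{x,y\}}d(x,y)^{1/3}\sum_{k=1}^{n-1}\P\big(\tau_k=(x,y)\big)
\le2\sum_{1\le g\le n/2}g^{1/3}\,b(g)\,\frac{b(n-g)}{b(n)}.\]
By \eqref{eq:borel}, the ratio $b(n-g)/b(n)$ is bounded uniformly in $n$ and $g\le n/2$, and $g^{1/3}b(g)=O(g^{-7/6})$ is summable.
\end{proof}

\subsection{Passing to the limit}\label{ssec:end}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
By Lemmas~\ref{lem:rigid} and~\ref{lem:count}, for every $w\in\WW_I$,
\[\P(W_n=w)=\binom{n-1}{|w|}p_n(w)\ \longrightarrow\ \rho(w).\]
By Lemma~\ref{lem:moment}, with probability at least $1-C|I|/L$ we have $D_i\le L$ for all $i\in I$. On this event $W_n$ has at most $|I|L$ letters, and by \eqref{eq:range} their entries are at most $\max_{i\in I}|i|+L^3$ in absolute value. This leaves a finite set of words that does not depend on $n$. So $(W_n)$ is tight, $\rho$ has total mass $1$ on $\WW_I$, and $W_n\to W$ in distribution.

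Fix $w\in\WW_I$ with $\rho(w)>0$. By Lemma~\ref{lem:rigid}, given $W_n=w$, the list $K_n$ enumerates a uniform subset of $\{1,\dots,n-1\}$ of size $|w|$. Hence $K_n/n$ converges in distribution to the increasing rearrangement of $|w|$ independent uniform variables. The map $\Phi_w$ is continuous, because $\Phi_w(u)$ and $\Phi_w(u')$ differ by a piecewise linear time change which moves no point by more than $\max_j|u_j-u'_j|$. The result now follows from \eqref{eq:traj}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The limit laws of Proposition~\ref{prop:finite} are consistent as $I$ varies, being limits of consistent laws. Kolmogorov's extension theorem gives a family $(X_i)_{i\in\Z}$ of integer-valued step functions with these marginals.

Fix $A\ge1$ and an integer $B>A$. Denote by $Z_n$ and $Z$ the two sides of the convergence to be proved, and by $Z_n^B$ and $Z^B$ their subfamilies with indices in $[-B,B]$. Two integer-valued functions at Skorokhod distance less than $1$ have the same range. So selecting, among integer-valued functions $(f_i)_{|i|\le B}$, those which visit $[-A,A]$ is a continuous operation. Proposition~\ref{prop:finite} therefore yields
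\begin{equation}\label{eq:trunc}
Z_n^B\cvd Z^B.
\end{equation}

We now remove the truncation. The set $\Ina$ consists of the points $\pi_k^{-1}(x)$ with $|x|\le A$. By \eqref{eq:range}, Lemma~\ref{lem:moment} and Markov's inequality,
\[\P\big(\Ina\not\subset[-B,B]\big)\le\varepsilon_B,\qquad\text{where }\varepsilon_B=\frac{(2A+1)\,C}{(B-A)^{1/3}}.\]
Applying \eqref{eq:trunc} with $B'>B$ in place of $B$, we get $\P(\III_A\cap[-B',B']\not\subset[-B,B])\le\varepsilon_B$. Letting $B'\to\infty$ gives $\P(\III_A\not\subset[-B,B])\le\varepsilon_B$. Since $\varepsilon_B\to0$, the set $\III_A$ is almost surely finite. Finally, $\P(Z_n\ne Z_n^B)$ and $\P(Z\ne Z^B)$ are both at most $\varepsilon_B$. By \eqref{eq:trunc}, every continuous function $\varphi$ with values in $[0,1]$ thus satisfies
\[\limsup_{n\to\infty}\big|\E[\varphi(Z_n)]-\E[\varphi(Z)]\big|\le2\varepsilon_B,\]
and we conclude by letting $B\to\infty$.
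\end{proof}

\section{Combinatorial consequence: the law of one trajectory}

We finish by evaluating $\rho$ when $I=\{i\}$.

\begin{proof}[Proof of Corollary~\ref{cor:one}]
Choose integers $1\le r\le m$, and positive integers $h_j$ for $j\in\{1,\dots,m\}\setminus\{r\}$. Define $x_0,\dots,x_m$ by $x_0=i$, $x_m=i+1$ and $x_j=x_{j-1}-h_j$ for $j\ne r$. Then
\[x_{r-1}<\dots<x_0<x_m<\dots<x_r,\]
and we rename these points $v_0<\dots<v_m$. The word $w$ with letters $w_j=(x_{j-1},x_j)$ takes the particle $i$ through $x_0,\dots,x_m$, so it belongs to $\WW_{\{i\}}$. Its product maps $x_0$ to $x_m$, and $x_j$ to $x_{j-1}$ for $j\ge1$. This is the cycle $(v_0,\dots,v_m)$. The finite cycles of $\kappa(w)$ are therefore the $m$ cycles $(v_{j-1}+1,\dots,v_j)$, whose lengths are $1$ and the $h_j$. Consequently,
\[\rho(w)=\frac{e^{-1}}{(m-1)!}\cdot\frac1m\cdot\prod_{j\ne r}b(h_j).\]
These numbers add up to $1$, so no other word of $\WW_{\{i\}}$ has positive weight. Under $\rho$, the variable $m-1$ is $\mathsf{Poisson}(1)$. Given $m$, the rank $r$ of the upward jump is uniform, and the sizes of the downward jumps are independent with law $b$. The jump times are $m$ sorted independent uniform variables. This is precisely the law of the function in (i), with $T$ as the time of the upward jump.

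For (ii), the number of jumps of $X_i^{(n)}$ is $|W_n|$, which converges in distribution to $|W|=m$. The event that $X_i^{(n)}$ never goes below $i$ is also determined by $W_n$. Its probability converges to $\P(S(T)=0)=\int_0^1e^{-t}\,\mathrm dt=1-1/e$.
\end{proof}

\end{document}
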